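# Optimal rates of strong Gaussian approximation for the Ewens–Pitman model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K_n$ be the number of sets, and $K_{r,n}$ the number of sets of size $r$, in an Ewens–Pitman partition of $\{1,\dots,n\}$ with parameters $\alpha\in(0,1)$ and $\theta>-\alpha$. Bercu and Favaro proved Gaussian fluctuations and laws of the iterated logarithm for these counts. We obtain an almost sure Gaussian approximation of their whole trajectories, and we determine all its possible rates. Let $S=\lim K_n/n^\alpha$ and let $(\delta_n)$ be positive and nondecreasing. There is a Brownian motion $B$, independent of $S$, with $K_n=Sn^\alpha+B(Sn^\alpha)+O(\delta_n)$ almost surely if and only if $\liminf\delta_n/\log n>0$ and $\sum n^{5\alpha-5}\delta_n^{-2}<\infty$. In particular, the Komlós–Major–Tusnády rate $\log n$ is attainable exactly when $\alpha\le4/5$. The same criterion governs every $K_{r,n}$, and one coupling works uniformly for $r$ up to a small power of $n$. We also show that the increments of $K_n$ eventually coincide with Bernoulli variables that are independent given $S$.

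## 1 Introduction

The Ewens–Pitman (EP) model (Ewens, 1972; Pitman, 1995) describes a growing sequence $(\Pi_n)$ of random partitions of $[n]=\{1,\dots,n\}$, with parameters $\alpha\in[0,1)$ and $\theta>-\alpha$. Given $\Pi_n$, the integer $n+1$ joins a given set of size $r$ with probability $(r-\alpha)/(n+\theta)$, and otherwise it opens a new set. We write $K_n$ for the number of sets of $\Pi_n$ and $K_{r,n}$ for the number of those of size $r$.

When $\alpha=0$, the increments of $K_n$ are independent and classical limit theory applies. From now on $\alpha\in(0,1)$, and this independence is lost. With $(a)^{(r)}=a(a+1)\cdots(a+r-1)$, one has (Pitman, 2006, Chapter 3)
$$
\frac{K_n}{n^\alpha}\to S,\qquad \frac{K_{r,n}}{n^\alpha}\to p_\alpha(r)S\quad\text{a.s.},\qquad p_\alpha(r)=\frac{\alpha(1-\alpha)^{(r-1)}}{r!}, \tag{1.1}
$$
where the $\alpha$-diversity $S$ is positive and finite. We set $K_{0,n}=K_n$ and $p_\alpha(0)=1$. By a martingale argument, Bercu and Favaro (2024) proved that
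$$
\frac{K_n-Sn^\alpha}{\sqrt{K_n}}\overset{\mathcal L}{\longrightarrow}\mathcal N(0,1),\qquad 
\limsup_{n\to\infty}\frac{\pm(K_n-Sn^\alpha)}{\sqrt{2n^\alpha\log\log n}}=\sqrt S\quad\text{a.s.} \tag{1.2}
$$
They gave analogues for $K_{r,n}$, centred at a predictable process in place of $p_\alpha(r)Sn^\alpha$.

The first half of (1.2) has since been extended in several ways. Bercu and Favaro (2026) proved a central limit theorem in $\ell^2$ for $(K_{r,n}/K_n)_{r\ge1}$. Wang (2026) proved a functional central limit theorem for $K_n$, which separates the effect of sampling from that of the random frequencies. Garza and Wang (2026) did the same for $K_{r,n}$, and found Ornstein–Uhlenbeck limits when $r$ grows with $n$. These are all statements in distribution. On the almost sure side, Buraczewski et al. (2023) and Iksanov and Kotelnikova (2023) proved laws of the iterated logarithm for occupancy counts with fixed frequencies, centred at their means. That centring leaves out the fluctuations of the frequencies, which contribute to (1.2). We know of no strong approximation of $K_{r,n}-p_\alpha(r)Sn^\alpha$, at any rate.

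### 1.1 Our contributions

Let $G=(G_r)_{r\ge0}$ be the Gaussian process defined in Section 3. It depends only on $\alpha$, and $G_0(t)$ is a Brownian motion at time $t^\alpha$. Let $\kappa=\alpha(1-\alpha)^2/100$, and let $(\delta_n)$ be any positive nondecreasing sequence. Our main result (Theorems 3.3 and 3.4) is that $G$ can be constructed, independently of $S$, so that
$$
\max_{0\le r\le n^\kappa}\Big|K_{r,n}-p_\alpha(r)Sn^\alpha-\sqrt S\,G_r(n)\Big|=O(\delta_n)\quad\text{a.s.} \tag{1.3}
$$
**if and only if**
$$
\liminf_{n\to\infty}\frac{\delta_n}{\log n}>0\qquad\text{and}\qquad\sum_{n\ge1}\frac{n^{5\alpha-5}}{\delta_n^2}<\infty. \tag{1.4}
$$
Moreover, (1.4) is necessary for the approximation of any single coordinate. For $\alpha\le4/5$, the best rate is therefore the rate $\log n$ of Komlós, Major and Tusnády (1975, 1976). For $\alpha>4/5$, the rate $n^{5\alpha/2-2}(\log n)^b$ is attainable exactly when $b>1/2$.

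For every $\alpha$, the error can be taken smaller than $n^{\alpha/2}$ by a power of $n$. Hence (1.3) contains (1.2) and the joint functional central limit theorem for the counts. It also yields an integral test and a Chung law for $K_n$, and laws of the iterated logarithm for $K_{r,n}$ and $K_{r,n}/K_n$ around their limits (Corollary 3.5). Theorem 2.2 restores the independence of the case $\alpha=0$, conditionally on $S$ and up to finitely many steps.

The exponent in (1.4) has the following origin. Given $S$, a step of $K_n$ has variance about $q(1-q)$, where $q\asymp n^{\alpha-1}$, while a step of the Gaussian process has variance $q$. The direct coupling leaves an error martingale with variance of order $q^3$ per step, which suggests the threshold $2/3$. However, this martingale can be kept in a strip of width $\delta_n$ by a drift whose Cameron–Martin energy per step is of order $q^5/\delta_n^2$. A drift of finite energy can then be removed by an exact coupling.

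We rely on Pitman's (2003) conditional law given $S$ and on the strong approximation of Sakhanenko (1984). Gaussian approximations of density dependent chains and of urns go back to Kurtz (1978) and Bai et al. (2002). Steering a coupling by a drift of finite energy is an idea from the ergodic theory of stochastic equations (Hairer et al., 2011), and our confining drift is that of the taboo process (Knight, 1969). The logarithmic lower bound follows the classical idea of Bártfai (1966).

### 1.2 Organization of the paper

Section 2 studies the model conditionally on $S$ and proves the eventual independence of the increments of $K_n$. Section 3 proves (1.3), its optimality and its consequences. Section 4 discusses what remains open. Appendix A states the classical results (T1)–(T4) that we use, and Appendix B proves a coupling lemma.

## 2 Asymptotic results for the number of partition sets

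We begin with the sequential construction of the model given $S=s$. Its law $\mathbb P_s$ does not depend on $\theta$. By Pitman (2003, Equation 66), a partition of $[n]$ into $k$ sets of sizes $n_1,\dots,n_k$ has $\mathbb P_s$-probability $V_{n,k}\prod_i(1-\alpha)^{(n_i-1)}$, where
$$
V_{n,k}=(\alpha s)^k\,\frac{J(n-k\alpha)}{\Gamma(n-k\alpha)},\qquad J(a)=\int_0^1v^{a-1}\,\frac{f_\alpha((1-v)s^{-1/\alpha})}{f_\alpha(s^{-1/\alpha})}\,dv, \tag{2.1}
$$
and $f_\alpha$ is the positive stable density. Let $I_{n+1}$ be the size in $\Pi_n$ of the set joined by $n+1$, with $I_{n+1}=0$ for a new set. Put $\pi_{r,n}=\mathbb P_s(I_{n+1}=r\mid\Pi_n)$. Then
$$
\pi_{0,n}=q_n:=\frac{V_{n+1,K_n+1}}{V_{n,K_n}},\qquad \pi_{r,n}=(r-\alpha)\rho_nK_{r,n}\ \ (r\ge1),\qquad \rho_n:=\frac{V_{n+1,K_n}}{V_{n,K_n}}.
$$

It suffices to construct each of our couplings under $\mathbb P_s$, for every $s>0$. Indeed, the pairs formed by $s$ and a suitable coupling make up a Borel set. The selection theorem of Jankov and von Neumann (Kechris, 1995, Theorem 18.1) gives a universally measurable choice, which we integrate against the law of $S$. The approximating process has the same law for every $s$, so it is independent of $S$.

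We therefore fix $s$. Constants $C,c>0$ may depend on $\alpha$, $s$ and the sequence $(\delta_n)$, and they may be random in almost sure statements. They never depend on $n$, nor on $r$ when a bound is stated uniformly in $r$.

**Lemma 2.1.** *With a deterministic $C$, we have $q_n\le Cn^{\alpha-1}$, $\rho_n\le C/n$ and*
$$
\Big|\frac{q_n}{\alpha sn^{\alpha-1}}-1\Big|+|n\rho_n-1|\le C\,\frac{1+|K_n-sn^\alpha|}{n}. \tag{2.2}
$$

*Proof.* We may assume that $n$ is large. Let $k=K_n$ and $a=n-k\alpha\in[(1-\alpha)n,n]$. The ratio $m_a(u)=J(a+u)/J(a)$ is the $u$-th moment of a probability law on $(0,1)$. By (2.1) and the identity $q_n+a\rho_n=1$,
$$
a\rho_n=m_a(1),\qquad q_n=q(a):=1-m_a(1)=\alpha s\,\frac{\Gamma(a)}{\Gamma(a+1-\alpha)}\,m_a(1-\alpha). \tag{2.3}
$$
This gives the first two bounds, and $m_a(1)\ge1/2$.

Formula (2.3) also holds at $a+1$, which corresponds to the state $(n+1,k)$. Since $J$ is log-convex, $m_{a+1}(1-\alpha)\ge m_a(1-\alpha)$. Hence $q(a+1)\ge q(a)\,a/(a+1-\alpha)\ge q(a)-1/a$, and
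$$
\frac{m_a(2)}{m_a(1)^2}=\frac{1-q(a+1)}{1-q(a)}\le1+\frac2a.
$$
The inequalities of Hölder and Jensen give
$$
m_a(1)^{1+\alpha}m_a(2)^{-\alpha}\le m_a(1-\alpha)\le m_a(1)^{1-\alpha}.
$$
Thus $m_a(1-\alpha)=m_a(1)^{1-\alpha}(1+O(1/n))$. Put $x=n\rho_n\in[1/2,1/(1-\alpha)]$. Then (2.3) becomes
$$
q_n=\alpha sn^{\alpha-1}x^{1-\alpha}(1+O(1/n))=\alpha sn^{\alpha-1}\big(1+O(|x-1|+1/n)\big).
$$
Finally, $q_n+a\rho_n=1$ reads
$$
\frac an(x-1)=\frac{\alpha k}n-q_n=\frac{\alpha(k-sn^\alpha)}n+O\big(n^{\alpha-1}(|x-1|+1/n)\big).
$$
The term $n^{\alpha-1}|x-1|$ is absorbed by the left side, and (2.2) follows. ∎

Consider the martingales $M_{r,n}=\sum_{k<n}(\mathbf 1_{\{I_{k+1}=r\}}-\pi_{r,k})$. Apply the inequality of Freedman (1975), with a union bound over $r,m,m'$ and over the integer bounds on the conditional variance. By the Borel–Cantelli lemma, almost surely, for all $n\ge2$, $r\le n$ and $m<m'\le2n$,
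$$
|M_{r,m'}-M_{r,m}|\le C\log n\,\Big(1+\Big(\sum_{k=m}^{m'-1}\pi_{r,k}\Big)^{1/2}\Big). \tag{2.4}
$$
In particular $M_{0,n}=O(n^{\alpha/2}\log n)$. By (2.2),
$$
|K_n-sn^\alpha|\le|M_{0,n}|+C+C\sum_{k<n}k^{\alpha-2}|K_k-sk^\alpha|.
$$
Since $\sum k^{\alpha-2}<\infty$, Gronwall's lemma yields
$$
K_n-sn^\alpha=O(n^{\alpha/2}\log n)\qquad\mathbb P_s\text{-a.s.} \tag{2.5}
$$

### 2.1 Eventual independence of the increments

**Theorem 2.2.** *On an enlarged probability space, there is a sequence $(U_n)$ of independent uniform variables on $[0,1]$, independent of $S$, such that almost surely*
$$
K_{n+1}-K_n=\mathbf 1_{\{U_n\le\alpha Sn^{\alpha-1}\}}\qquad\text{for all large }n.
$$
*There is also a Brownian motion $B$, independent of $S$, such that*
$$
K_n=Sn^\alpha+B\Big(Sn^\alpha-\alpha^2S^2\sum_{k\le n}k^{2\alpha-2}\Big)+O(\log n)\quad\text{a.s.} \tag{2.6}
$$

*Proof.* Under $\mathbb P_s$, the sequence $(K_n)$ is a Markov chain that moves up with probability $q_n$. Let $\bar q_n=\min(\alpha sn^{\alpha-1},1/2)$. By (2.2) and (2.5),
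$$
\sum_n\frac{(q_n-\bar q_n)^2}{\bar q_n(1-\bar q_n)}\le C\sum_nn^{2\alpha-3}\log^2n<\infty\quad\text{a.s.}
$$
By (T2), the law of the increments is absolutely continuous with respect to that of $(\mathbf 1_{\{U_n\le\bar q_n\}})$. The first claim follows from (T3).

Now apply (T1) to these Bernoulli variables on each range $2^{2^j}\le n<2^{2^{j+1}}$. Almost surely the error on the $j$-th range is $O(2^j)$, so the total error at time $n$ is $O(\log n)$. The sums $\sum_{k<n}\bar q_k$ and $\sum_{k<n}\bar q_k(1-\bar q_k)$ differ by $O(1)$ from the centring and the clock in (2.6). A bounded change of clock moves $B$ by $O(\sqrt{\log n})$, which completes the proof. ∎

The clock in (2.6) carries a second order correction. The next section shows exactly what it costs to drop it.

## 3 Asymptotic results for the partition subsets of size $r$

It is convenient to work with the number $Z_{r,n}$ of sets of size greater than $r$, because $Z_{r,n+1}-Z_{r,n}=\mathbf 1_{\{I_{n+1}=r\}}$. Put
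$$
z_r=\frac{(1-\alpha)^{(r)}}{r!}\asymp(r+1)^{-\alpha},\qquad X_{r,n}=Z_{r,n}-sz_rn^\alpha,\qquad\sigma_r(t)=\sqrt{\alpha sz_rt^{\alpha-1}}.
$$
Define the linear map $\mathcal A$ by $(\mathcal Ax)_0=0$ and $(\mathcal Ax)_r=(r-\alpha)(x_{r-1}-x_r)$ for $r\ge1$. For $r\ge1$ we have $z_{r-1}-z_r=p_\alpha(r)$ and $(r-\alpha)p_\alpha(r)=\alpha z_r$. Hence, with $X_n=(X_{r,n})_r$,
$$
(r-\alpha)K_{r,n}=\alpha sz_rn^\alpha+(\mathcal AX_n)_r. \tag{3.1}
$$

Let $(W_r)_{r\ge0}$ be independent Brownian motions, and let $Y$ solve
$$
dY_r(t)=\frac{(\mathcal AY(t))_r}{t}\,dt+\sqrt{\alpha z_rt^{\alpha-1}}\,dW_r(t),\qquad Y(0)=0. \tag{3.2}
$$
The system is triangular, and is solved successively with the integrating factors $t^{r-\alpha}$ for $r\ge1$. We define
$$
G_0=Y_0,\qquad G_r=Y_{r-1}-Y_r\quad(r\ge1).
$$
The process $e^{-\alpha u/2}Y(e^u)$ is a stationary Ornstein–Uhlenbeck process with drift matrix $\mathcal A-\alpha/2$. Substitution in its Lyapunov equation gives $\operatorname{Cov}(Y_r(t),Y_l(t))=z_{r\vee l}\,t^\alpha$. In particular,
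$$
\operatorname{Var}G_r(t)=\operatorname{Cov}(G_0(t),G_r(t))=p_\alpha(r)t^\alpha. \tag{3.3}
$$

Throughout, $\epsilon=\alpha(1-\alpha)/100$, so that $\kappa=(1-\alpha)\epsilon$.

**Lemma 3.1.** *$\mathbb P_s$-almost surely, uniformly in $n\ge2$ and $0\le r\le n$,*
$$
\pi_{r,n}=\sigma_r^2(n)+\frac{(\mathcal AX_n)_r}n+O\big((r+1)n^{3\alpha/2-2}\log n\big), \tag{3.4}
$$
$$
|X_{r,n}|\le C(r+1)^2n^{\alpha/2}\log n. \tag{3.5}
$$
*Moreover, for $r\le n^\epsilon$ and $1\le l\le n$,*
$$
|X_{r,n+l}-X_{r,n}|\le C\log n\,\Big(1+\sqrt{ln^{\alpha-1}}+(r+1)^3\,l\,n^{\alpha/2-1}\Big). \tag{3.6}
$$

*Proof.* Estimate (3.4) follows from (2.2), (2.5), (3.1) and $K_{r,n}\le K_n=O(n^\alpha)$. It shows that, for $k\ge r$,
$$
X_{r,k+1}-X_{r,k}=\frac{(\mathcal AX_k)_r}k+M_{r,k+1}-M_{r,k}+O\big((r+1)k^{3\alpha/2-2}\log(k+1)\big). \tag{3.7}
$$

The case $r=0$ of (3.5) is (2.5). Let $r\ge1$. Let $N_k$ start from $N_r=X_{r,r}=O(1)$ and have the last three terms of (3.7) as increments. Since $\pi_{r,k}\le Crk^{\alpha-1}$, (2.4) gives $|N_k|\le Crn^{\alpha/2}\log n$ for $r\le k\le n$. The sequence $D_k=X_{r,k}-N_k$ satisfies $D_r=0$ and
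$$
D_{k+1}=\Big(1-\frac{r-\alpha}k\Big)D_k+\frac{r-\alpha}k\,(X_{r-1,k}-N_k).
$$
This is a convex combination, so
$$
\max_{r\le k\le n}|X_{r,k}|\le\max_{r\le k\le n}|X_{r-1,k}|+2\max_{r\le k\le n}|N_k|.
$$
Induction on $r$ proves (3.5).

Finally, (3.4) and (3.5) give $\pi_{r,k}\le Ck^{\alpha-1}$ for $r\le k^\epsilon$. Summing (3.7) and using (2.4) and (3.5) proves (3.6). ∎

The next lemma, proved in Appendix B, treats a short window of time on which the transition probabilities are deterministic.

**Lemma 3.2.** *Assume that $(\delta_n)$ is positive, nondecreasing and satisfies (1.4). Let $n$ be large, $\ell=\lceil n^{1-8\epsilon}\rceil$ and $d=\lfloor n^\epsilon\rfloor$. Let $\lambda_0,\dots,\lambda_d$ satisfy*
$$
|\lambda_r/(\alpha sz_r)-1|\le n^{-\alpha/3}. \tag{3.8}
$$
*For $n\le k<n+\ell$, let $L_{k+1}$ be independent labels in $\{0,\dots,d,*\}$, with $\mathbb P(L_{k+1}=r)=\bar\pi_{r,k}:=\lambda_rk^{\alpha-1}$ for $r\le d$. On an enlarged space, there are independent Brownian motions $W_0,\dots,W_d$ on $[n,n+\ell]$, and processes $\phi_0,\dots,\phi_d$ progressively measurable in their joint filtration, with the following properties. With probability at least $1-n^{-2}$, for all $r\le d$ and $t\in[n,n+\ell]$,*
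$$
\Big|\sum_{k=n}^{\lfloor t\rfloor-1}\big(\mathbf 1_{\{L_{k+1}=r\}}-\bar\pi_{r,k}\big)-\int_n^t\sigma_r\,(dW_r+\phi_r\,du)\Big|\le C\delta_n. \tag{3.9}
$$
*In addition,*
$$
\mathbb E\sum_{r\le d}\int_n^{n+\ell}\phi_r^2\,du\le C\ell\,\big(n^{5\alpha-5}\delta_n^{-2}+n^{-1-\epsilon}\big). \tag{3.10}
$$

### 3.1 The strong approximation

**Theorem 3.3.** *Let $\alpha\in(0,1)$ and $\theta>-\alpha$. Let $(\delta_n)$ be positive and nondecreasing, and assume (1.4). On an enlarged probability space, there is a copy of $G$, independent of $S$, for which (1.3) holds.*

*Proof.* Replacing $\delta_n$ by $\min(\delta_n,n^{\alpha/2-10\epsilon})$ preserves (1.4). We may thus assume that $\delta_n\le n^{\alpha/2-10\epsilon}$. Take $n_0$ large, and define
$$
\ell_j=\lceil n_j^{1-8\epsilon}\rceil,\qquad n_{j+1}=n_j+\ell_j,\qquad d_j=\lfloor n_j^\epsilon\rfloor.
$$
We call $[n_j,n_{j+1}]$ the $j$-th window.

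**Step 1. Freezing the transition probabilities.** Put $\lambda_{0,j}=\alpha s$ and $\lambda_{r,j}=(r-\alpha)K_{r,n_j}n_j^{-\alpha}$ for $1\le r\le d_j$. If these numbers violate (3.8) at $n=n_j$, use $\lambda_{r,j}=\alpha sz_r$ instead. By (3.1) and (3.5), this happens only finitely often, $\mathbb P_s$-almost surely.

Write $n=n_j$. For large $j$, for $r\le d_j$ and for $t$ in the window, (3.1) gives
$$
\lambda_{r,j}t^{\alpha-1}=\sigma_r^2(t)+(t/n)^\alpha(\mathcal AX_n)_r/t.
$$
By (3.6), $X_{r,\lfloor t\rfloor}-X_{r,n}=O(n^{\alpha/2-4\epsilon}\log n)$. Using also (3.5) and $t/n=1+O(n^{-8\epsilon})$, we obtain, $\mathbb P_s$-almost surely,
$$
\lambda_{r,j}t^{\alpha-1}=\sigma_r^2(t)+\frac{(\mathcal AX_{\lfloor t\rfloor})_r}t+O(n^{\alpha/2-1-2\epsilon}). \tag{3.11}
$$
We also note that
$$
\sum_{r\le d_j}\sigma_r^{-2}(t)\le Cn^{1-\alpha+2\epsilon}. \tag{3.12}
$$

For $n_j\le k<n_{j+1}$, let the label $L_{k+1}$ be $I_{k+1}$ if $I_{k+1}\le d_j$, and $*$ otherwise. We define another law $\mathbb Q$ for the sequence of partitions and labels. It agrees with $\mathbb P_s$ up to time $n_0$. On the $j$-th window, given the past, the labels are independent, with probabilities $\bar\pi_{r,k}=\lambda_{r,j}k^{\alpha-1}$. The partition $\Pi_{k+1}$ is then drawn from its $\mathbb P_s$-conditional law given $\Pi_k$ and the label. If that label is impossible under $\mathbb P_s$, then $k+1$ opens a new set.

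The $\chi^2$ distance between the two one-step laws equals the distance between the laws of the labels. By Cauchy–Schwarz, the term of the label $*$ is at most twice the sum of the other terms. By (3.4), (3.11) and (3.12), the distance is therefore at most
$$
3\sum_{r\le d_j}\frac{(\pi_{r,k}-\bar\pi_{r,k})^2}{\bar\pi_{r,k}}=O(k^{-1-2\epsilon})\qquad\mathbb P_s\text{-a.s.}
$$
It follows from (T2) that $\mathbb P_s\ll\mathbb Q$.

**Step 2. Coupling window by window.** Construct the $\mathbb Q$-chain by applying Lemma 3.2 on each window, conditionally on everything constructed before. For $r>d_j$, and before time $n_0$, use fresh Brownian increments and put $\phi_r=0$. Call the resulting law $\widehat{\mathbb Q}$.

Let $\mathcal H_t$ be generated by $W$ up to time $t$ and by everything constructed on the windows completed by time $t$. Under $\widehat{\mathbb Q}$, the $W_r$ are independent $(\mathcal H_t)$-Brownian motions, and $\phi$ is progressively measurable. By Borel–Cantelli, (3.9) holds on all but finitely many windows. Since $\ell_j\le C\ell_{j-1}$ and $\delta$ is nondecreasing,
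$$
\sum_{j\ge1}\ell_jn_j^{5\alpha-5}\delta_{n_j}^{-2}\le C\sum_kk^{5\alpha-5}\delta_k^{-2}<\infty.
$$
Thus (3.10) gives $\sum_r\int_0^\infty\phi_r^2<\infty$ almost surely.

Let $\widehat{\mathbb P}$ have density $d\mathbb P_s/d\mathbb Q$, a function of the chain, with respect to $\widehat{\mathbb Q}$. Under $\widehat{\mathbb P}$ the chain has law $\mathbb P_s$. All the almost sure statements of Steps 1 and 2 hold under $\widehat{\mathbb P}$.

**Step 3. A continuous process that follows the counts.** Let $t_r$ be the first $n_j$ with $d_j\ge r$. Then $t_r\asymp r^{1/\epsilon}$ for $r\ge1$. Define $H_r$ on $[t_r,\infty)$ by $H_r(t_r)=X_{r,t_r}$ and, on the $j$-th window,
$$
dH_r=\Big(\lambda_{r,j}t^{\alpha-1}-\sigma_r^2(t)+\frac{X_{r,n_j}-H_r(n_j)}{\ell_j}\Big)dt+\sigma_r\,(dW_r+\phi_r\,dt).
$$
The last term in the bracket removes the error inherited from the previous window. Indeed, (3.9) shows that $\widehat{\mathbb P}$-almost surely, for large $j$,
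$$
X_{r,\lfloor t\rfloor}-H_r(t)=\frac{n_{j+1}-t}{\ell_j}\big(X_{r,n_j}-H_r(n_j)\big)+O(\delta_{n_j}).
$$
Taking $t=n_{j+1}$ bounds the inherited error. Hence, for $t$ in the $j$-th window,
$$
\max_{r\le d_j}|X_{r,\lfloor t\rfloor}-H_r(t)|=O(\delta_{n_j}). \tag{3.13}
$$

Define the $(\mathcal H_t)$-progressively measurable process $g$ by $g_r=0$ before $t_r$ and by
$$
dH_r=\frac{(\mathcal AH)_r}t\,dt+\sigma_r\,(dW_r+g_r\,dt),\qquad t\ge t_r. \tag{3.14}
$$
By (3.11), (3.13) and the upper bound on $\delta_n$, on the window that starts at $n$ we have
$$
\sigma_r|g_r-\phi_r|\le C\big(n^{\alpha/2-1-2\epsilon}+n^{\epsilon-1}\delta_n+n^{8\epsilon-1}\delta_n\big)\le Cn^{\alpha/2-1-2\epsilon}.
$$
With (3.12), this gives $\sum_r(g_r-\phi_r)^2=O(t^{-1-2\epsilon})$. Therefore $\sum_r\int_0^\infty g_r^2<\infty$, $\widehat{\mathbb P}$-almost surely.

**Step 4. Removing the drift.** Apply (T4) under $\widehat{\mathbb Q}$ and recall that $\widehat{\mathbb P}\ll\widehat{\mathbb Q}$. The $\widehat{\mathbb P}$-law of $W+\int_0^\cdot g\,dt$ is then absolutely continuous with respect to the law of a sequence of independent Brownian motions. Apply (T3) to the increments over successive unit intervals. We obtain independent Brownian motions $W'_r$ and a finite random time $\tau$ such that
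$$
dW_r'=dW_r+g_r\,dt\quad\text{on }[\tau,\infty),\text{ for every }r.
$$

Let $Y$ solve (3.2) with the noise $W'$. Put $\Delta_r=H_r-\sqrt s\,Y_r$ and $\tau_r=\tau\vee t_r$. By (3.14),
$$
t\,\frac{d\Delta_r}{dt}=(\mathcal A\Delta)_r\qquad\text{for }t\ge\tau_r.
$$
In particular $\Delta_0$ is eventually constant. We have $|X_{r,t_r}|\le K_{t_r}+st_r^\alpha=O(t_r^\alpha)$. Also $Y_r(t_r)=O(t_r^\alpha)$ by Borel–Cantelli, because its variance is at most $t_r^\alpha$. Since $\tau_r=t_r$ for large $r$, it follows that $|\Delta_r(\tau_r)|\le C\tau_r^\alpha$ for all $r$.

Consequently, for a large enough random $C_1$, the functions
$$
\Psi_r(t)=C_1\big(1+r^{1/\epsilon}t^{\alpha-1}\big)
$$
satisfy $\Psi_r(\tau_r)\ge|\Delta_r(\tau_r)|$ for every $r$. They also satisfy $t\,d\Psi_r/dt\ge(\mathcal A\Psi)_r$, because
$$
(r-\alpha)\big(r^{1/\epsilon}-(r-1)^{1/\epsilon}\big)\ge(r-\alpha)r^{1/\epsilon-1}\ge(1-\alpha)r^{1/\epsilon}.
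$$
By induction on $r$ and the comparison principle for scalar linear equations, $|\Delta_r|\le\Psi_r$ on $[\tau_r,\infty)$.

For large $t$ and $r\le t^\kappa$, we have $t\ge\tau_r$ and $\Psi_r(t)\le2C_1$. Together with (3.13), this yields
$$
\max_{r\le n^\kappa}|X_{r,n}-\sqrt s\,Y_r(n)|=O(\delta_n).
$$
Since $K_{0,n}=Z_{0,n}$ and $K_{r,n}=Z_{r-1,n}-Z_{r,n}$, this proves (1.3). ∎

### 3.2 Optimality of the rate

The converse needs no independence between $G$ and $S$.

**Theorem 3.4.** *Let $(\delta_n)$ be positive and nondecreasing, and suppose that (1.4) fails. For any joint construction of the EP model and $G$, and for every $r\ge0$,*
$$
\limsup_{n\to\infty}\frac{|K_{r,n}-p_\alpha(r)Sn^\alpha-\sqrt S\,G_r(n)|}{\delta_n}=\infty\quad\text{a.s.}
$$

*Proof.* We compare almost sure properties of the partition under $\mathbb P_s$ with almost sure properties of $G$. The latter form a countable family that does not depend on $s$, so the joint law plays no role. Fix $r$ and put
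$$
D_n=K_{r,n}-p_\alpha(r)sn^\alpha,\qquad E_n=D_n-\sqrt s\,G_r(n).
$$

Let $\pi_k^\pm$ be the conditional probabilities that $K_{r,k+1}-K_{r,k}=\pm1$. Put $(b^+,b^-)=(\alpha z_{r-1},\alpha z_r)$ if $r\ge1$, and $(b^+,b^-)=(\alpha,0)$ if $r=0$. In both cases $b^+-b^-=\alpha p_\alpha(r)>0$. By Lemma 3.1, almost surely for large $k$,
$$
|\pi_k^\pm-sb^\pm k^{\alpha-1}|\le k^{\alpha/2-1}\log^2k. \tag{3.15}
$$
Beyond a large deterministic time, replace each increment at which (3.15) fails by a fresh one with probabilities $sb^\pm k^{\alpha-1}$. Almost surely only finitely many increments change. We may therefore use (3.15) as a sure bound when we compute conditional probabilities and moments.

Below, $N$ runs through large powers of $2$. The constants $c$ and $C$ are deterministic, and they do not depend on the parameters $\gamma$ and $R$.

**Step 1. The logarithmic bound.** Let $\gamma>0$ be a small rational number. Put $x=\lceil\gamma\log N\rceil$ and $l=\lceil\gamma^3N^{1-\alpha}\log N\rceil$. Take $\lfloor N/l\rfloor$ consecutive intervals of length $l$ in $[N,2N]$. Given the past, the probability that one of them contains exactly $x$ upward steps and no downward step is at least
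$$
\binom lx(cN^{\alpha-1})^x(1-CN^{\alpha-1})^l\ge(c\gamma^2)^xN^{-C\gamma^3}\ge N^{-\alpha/2},
$$
provided that $\gamma$ is small enough. The number of intervals is of order $N^\alpha/\log N$. Hence, almost surely for large $N$, there is an interval on which $K_{r,\cdot}$ increases by $x$.

Over each interval, the centring moves by at most $C\gamma^3\log N$. The increments of $G_r$ over the intervals have variance at most $C\gamma^3\log N$. So, almost surely for large $N$, all of them are bounded by $C\gamma^{3/2}\log N$. For small $\gamma$, we conclude that
$$
\max_{N\le k\le2N}|E_k|\ge\frac\gamma4\log N\quad\text{for all large }N.
$$
Since $\delta$ is nondecreasing, $E_n=O(\delta_n)$ is impossible when $\liminf\delta_n/\log n=0$.

**Step 2. The series.** Suppose now that $\liminf\delta_n/\log n>0$ and that the series in (1.4) diverges. Then $\alpha>4/5$. We shall detect the missing variance through squared second differences.

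Put $A_N=\min(1,N^{5\alpha-4}\delta_{2N}^{-2})$. Monotonicity of $\delta$ gives $\sum_NA_N=\infty$. Discard the $N$ with $A_N<1/\log^2N$, which does not affect the divergence. Fix an integer $R\ge1$ and let $l=\lceil RN^{2\alpha-1}/A_N\rceil$. Take $\lfloor N/2l\rfloor$ consecutive intervals $[m,m+2l]$ in $[N,2N]$. Number the intervals of all scales in increasing order by $i=1,2,\dots$. For the $i$-th interval, put
$$
\omega_i=N^{\alpha-1},\qquad\Sigma_i^2=s(b^++b^-)\int_m^{m+2l}t^{\alpha-1}dt,\qquad\nabla_iy=y(m+2l)-2y(m+l)+y(m).
$$
With $h=l/N$, we have
$$
\Sigma_i^2\asymp hN^\alpha,\qquad h=O(\omega_i^2\log^2N),\qquad\frac{\delta_{2N}}{\Sigma_i}\le\frac{C\omega_i}{\sqrt R}. \tag{3.16}
$$
Scale $N$ contributes $(1+o(1))A_N/2R$ to $\sum\omega_i^2$. Therefore $T_j:=\sum_{i\le j}\omega_i^2\to\infty$.

Let $\mathcal M$ and $\mathcal M'$ be the martingale parts of $D$ and $\sqrt s\,G_r$. Set $\xi_i=\nabla_i\mathcal M/\Sigma_i$ and $\xi_i'=\nabla_i\mathcal M'/\Sigma_i$. By (3.2), the $\xi_i'$ are independent standard Gaussian variables. The $k$-th step of $\mathcal M$ has conditional variance $\pi_k^++\pi_k^--(\pi_k^+-\pi_k^-)^2$. By (3.15), and because $\alpha/2-1<2\alpha-2$, this equals
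$$
s(b^++b^-)k^{\alpha-1}-\big(s\alpha p_\alpha(r)\big)^2k^{2\alpha-2}(1+o(1)).
$$
Hence $\mathbb E[\xi_i^2\mid\text{past}]\le1-c\omega_i$ for large $i$. Rosenthal's inequality for martingales gives $\mathbb E\xi_i^4\le C$. Since $\sum\omega_i^2/T_i^2<\infty$, the martingale convergence theorem and Kronecker's lemma yield, almost surely,
$$
\liminf_{j\to\infty}\frac1{T_j}\sum_{i\le j}\omega_i(\xi_i'^2-\xi_i^2)\ge c,\qquad\limsup_{j\to\infty}\frac1{T_j}\sum_{i\le j}\omega_i^2|\xi_i'|\le1. \tag{3.17}
$$

Next we check that the drifts are negligible. By (3.7), the drift of $D$ at step $k$ is $\mu_k/k+O(k^{3\alpha/2-2}\log k)$, where $\mu_k$ is a fixed linear combination of $X_{0,k},\dots,X_{r,k}$. By (3.5) and (3.6),
$$
\frac{\mu_{k+l}}{k+l}-\frac{\mu_k}k=O\Big(\frac{\Sigma_i\log N}N\Big),\qquad m\le k<m+l.
$$
Summing over $k$ and using (3.16), we get
$$
\nabla_i(D-\mathcal M)=O\big(\Sigma_i(h+\omega_i\sqrt h)\log N\big)=o(\omega_i\Sigma_i).
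$$
The same estimate holds for $\sqrt s\,G_r-\mathcal M'$. Indeed, Gaussian tail bounds show that each coordinate of $Y$ satisfies (3.5) and (3.6), with real times.

On the event that $|E_n|\le\Lambda\delta_n$ for all $n$, (3.16) now gives
$$
|\xi_i-\xi_i'|\le\big(C\Lambda R^{-1/2}+o(1)\big)\omega_i.
$$
Since $\xi_i'^2-\xi_i^2\le2|\xi_i'|\,|\xi_i-\xi_i'|$, (3.17) forces $c\le2C\Lambda R^{-1/2}$. This is false for large $R$. The event is therefore null for every $\Lambda$. ∎

### 3.3 Laws of the iterated logarithm

**Corollary 3.5.** *Let $\psi$ be positive and nondecreasing. The probability that $K_n-Sn^\alpha>\psi(n)\sqrt{Sn^\alpha}$ infinitely often is $0$ or $1$ according as*
$$
\sum_n\frac{\psi(n)}n\,e^{-\psi^2(n)/2}
$$
*converges or diverges. Moreover, almost surely,*
$$
\liminf_{n\to\infty}\sqrt{\frac{\log\log n}{n^\alpha}}\,\max_{k\le n}|K_k-Sk^\alpha|=\pi\sqrt{S/8},
$$
*and, for every $r\ge1$,*
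$$
\limsup_{n\to\infty}\frac{\pm(K_{r,n}-p_\alpha(r)Sn^\alpha)}{\sqrt{2n^\alpha\log\log n}}=\sqrt{p_\alpha(r)S},
$$
$$
\limsup_{n\to\infty}\ \pm\sqrt{\frac{K_n}{2\log\log n}}\Big(\frac{K_{r,n}}{K_n}-p_\alpha(r)\Big)=\sqrt{p_\alpha(r)(1-p_\alpha(r))}.
$$

*Proof.* Use Theorem 3.3 with $\delta_n=n^{\alpha/2-10\epsilon}$. Each $G_r$ oscillates by $O(\sqrt{\log n})$ on $[n,n+1]$, so integer and real times are interchangeable.

The first two claims are then Kolmogorov's test and Chung's law for the Brownian motion $G_0(t^{1/\alpha})$. For the test, one reduces as usual to $\log\log n\le\psi^2(n)\le4\log\log n$. Replacing $\psi$ by $\psi\pm1/\psi$ absorbs the error and does not affect the convergence of the series.

For the other claims, let $F$ be $G_r$ or $G_r-p_\alpha(r)G_0$. The Gaussian process $e^{-\alpha u/2}F(e^u)$ is stationary. Its correlation decays exponentially, and equals $1-c|u|+o(|u|)$ near $0$. By Qualls and Watanabe (1971), the upper limit of such a process divided by $\sqrt{2\log u}$ is its standard deviation. By (3.3), the two variances are $p_\alpha(r)$ and $p_\alpha(r)(1-p_\alpha(r))$. We conclude with (1.1). ∎

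## 4 Discussion

Condition (1.4) settles the rate of almost sure Gaussian approximation for $K_n$ and for each $K_{r,n}$, over the whole range of parameters. The proofs use only the conditional laws $\mathbb P_s$. All our results therefore hold for every Gibbs partition of index $\alpha\in(0,1)$, since these are the mixtures of the $\mathbb P_s$ (Gnedin and Pitman, 2006).

The range $r\le n^\kappa$ is not optimal, and the distributional results of Garza and Wang (2026) reach much larger sizes. We do not know whether (1.3) holds under (1.4) with the maximum taken over all $r$. Our change of measure is not suited to that question, because its cost grows with the number of coordinates. Finally, the exact coupling gives no control of the random constant in (1.3). Rates in $\mathbb L^p$ are a separate problem.

## Appendix A. Classical results used in the proofs

**(T1) Strong approximation** (Sakhanenko, 1984). Let $\eta_1,\dots,\eta_m$ be independent centred variables with $|\eta_k|\le1$, and let $v_k=\operatorname{Var}(\eta_1+\dots+\eta_k)$. On an enlarged space there is a Brownian motion $B$ such that, for an absolute constant $c>0$,
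$$
\mathbb E\exp\Big(c\max_{k\le m}|\eta_1+\dots+\eta_k-B(v_k)|\Big)\le1+\sqrt{v_m}.
$$

**(T2) Absolute continuity** (the Kabanov–Liptser–Shiryaev criterion; Shiryaev, 1996, Chapter VII, §6). Let $P$ and $Q$ be two laws of a process with finitely many possible values at each step. Let $P_n$ and $Q_n$ be their one-step conditional laws given the past, with $P_n\ll Q_n$. If $\sum_n\sum_x(P_n(x)-Q_n(x))^2/Q_n(x)<\infty$ holds $P$-almost surely, then $P\ll Q$.

**(T3) Exact coupling** (Goldstein, 1979; Thorisson, 2000, Chapter 4). Two laws of sequences in a Polish space that agree on the tail $\sigma$-field have a coupling in which the sequences are almost surely eventually equal. By Kolmogorov's zero-one law, this applies whenever one law is absolutely continuous with respect to the other and the latter is a product measure.

**(T4) Girsanov's theorem.** Let $W=(W_r)$ be independent Brownian motions in a filtration, and let $g$ be progressively measurable. Restricted to the event $\{\sum_r\int_0^\infty g_r^2<\infty\}$, the law of $W+\int_0^\cdot g\,dt$ is absolutely continuous with respect to that of $W$. To see this, stop $g$ when its energy reaches an integer level and apply Novikov's criterion.

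## Appendix B. Coupling on a window

### B.1 Confining a martingale

**Lemma B.1.** *Let $U$ be a continuous martingale on $[0,\ell]$ with $U(0)=0$ and $d\langle U\rangle\le w\,dt$, where $w>0$ is constant. For every $\delta>0$, there is an adapted $C^1$ process $F$ with $F(0)=0$ such that*
$$
|U-F|<\frac{\pi\delta}2\ \text{ on }[0,\ell],\qquad\mathbb E\int_0^\ell F'(t)^2dt\le\frac{\ell w^2}{\delta^2}.
$$

*Proof.* Solve the ordinary differential equation $F'=(w/\delta)\tan\Theta$, where $\Theta=(U-F)/\delta$, as long as $|\Theta|<\pi/2$. Let $\tau_m$ be the minimum of $\ell$ and the first time at which $|\Theta|=\pi/2-1/m$. Itô's formula for $-\log\cos\Theta$ gives
$$
\mathbb E[-\log\cos\Theta(\tau_m)]+\frac w{2\delta^2}\,\mathbb E\int_0^{\tau_m}\tan^2\Theta\,dt\le\frac{w\ell}{2\delta^2}.
$$
Both terms on the left are nonnegative. The first shows that $\mathbb P(\tau_m<\ell)\to0$, so the solution exists on $[0,\ell]$. The second gives $\mathbb E\int_0^\ell\tan^2\Theta\,dt\le\ell$. ∎

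### B.2 Proof of Lemma 3.2

By (1.4) and monotonicity, $\log n+n^{5\alpha/2-2}\le C\delta_n$. We say that an event is *likely* if its complement has probability $O(n^{-5})$. We shall intersect $O(n^2)$ likely events. A sequence indexed by $k$ is extended to real $t$ by its value at $\lfloor t\rfloor$.

**Step 1. Revealing the labels one value at a time.** Put
$$
\chi_{r,k}=\mathbf 1_{\{L_{k+1}\notin\{0,\dots,r-1\}\}},\qquad u_{r,k}=\mathbb E\chi_{r,k},\qquad\beta_{r,k}=\frac{\bar\pi_{r,k}}{u_{r,k}},\qquad\eta_{r,k}=\mathbf 1_{\{L_{k+1}=r\}}-\chi_{r,k}\beta_{r,k}.
$$
For $r\le d+1$ we have $1-u_{r,k}\le Cn^{\alpha-1+\epsilon}\le1/2$. Let $\mathcal G_r$ be generated by the events $\{L_{k+1}=i\}$ with $i<r$. Given $\mathcal G_r$, the $\eta_{r,k}$ are independent and centred, with variances $\chi_{r,k}\beta_{r,k}(1-\beta_{r,k})$. The mean of this variance is
$$
v_{r,k}=\bar\pi_{r,k}(1-\beta_{r,k})\asymp z_rn^{\alpha-1}.
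$$
Omitting the index $k$, we have $\chi_{i+1}=\chi_i(1-\beta_i)-\eta_i$ and $u_{i+1}=u_i(1-\beta_i)$. Hence $\chi_r/u_r=1-\sum_{i<r}\eta_i/u_{i+1}$, and
$$
\mathbf 1_{\{L_{k+1}=r\}}-\bar\pi_{r,k}=\eta_{r,k}-\sum_{i<r}\frac{\bar\pi_{r,k}}{u_{i+1,k}}\,\eta_{i,k}. \tag{B.1}
$$

**Step 2. Construction of $W_r$.** Fix $r$ and omit it from the notation. Consider the clocks
$$
T(t)=\int_n^t\chi\beta(1-\beta)\,du,\qquad\bar T(t)=\int_n^tv\,du.
$$
Apply (T1) conditionally on the finite $\sigma$-field $\mathcal G_r$, with fresh auxiliary randomness. This gives a Brownian motion $B$, independent of $\mathcal G_r$, for which it is likely that
$$
\max_{n\le k\le n+\ell}\Big|\sum_{n\le i<k}\eta_i-B(T(k))\Big|\le C\log n.
$$

We now pass from the random clock $T$ to $\bar T$. Cut the window into cells of length $m=\lfloor n^{3-3\alpha-\epsilon}\rfloor$, with possibly an incomplete last cell. The unit increments of $T-\bar T$ are independent, centred and bounded by $1$, with variances at most $Cn^{3\alpha-3+\epsilon}$. Their total variance on a cell is thus bounded. By Bernstein's inequality, it is likely that $T-\bar T$ oscillates by at most $C\log n$ on a given cell.

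Suppose that this holds on all cells, which is an event of $\mathcal G_r$. On each complete cell, let $\gamma$ be the ratio of the increments of $T$ and $\bar T$. On the incomplete cell, and everywhere if the event fails, let $\gamma=1$. The increment of $\bar T$ on a complete cell is at least $cn^{2-2\alpha-2\epsilon}$, so
$$
|\gamma-1|\le Cn^{2\alpha-2+2\epsilon}\log n=o(1).
$$
Put $\widetilde T(t)=\int_n^t\gamma v\,du$, and define $W_r$ by
$$
dB(\widetilde T(t))=\sqrt{\gamma v}\,dW_r(t).
$$
Given $\mathcal G_r$, this is a Brownian motion. The processes $W_0,\dots,W_{r-1}$ are functions of $\mathcal G_r$ and of earlier auxiliary randomness. Hence the $W_r$ are independent.

On the event above, $\widetilde T=T$ at the left end of every cell, and $|\widetilde T-T|\le C\log n$ throughout. It is likely that $B$ oscillates by at most $C\log n$ on all subintervals of $[0,n]$ of that length. Furthermore, given $\mathcal G_r$,
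$$
B(\widetilde T(t))-\int_n^t\sqrt v\,dW_r=\int_n^t(\sqrt\gamma-1)\sqrt v\,dW_r
$$
is a Gaussian martingale. Its total variance is at most
$$
Cn^{4\alpha-4+4\epsilon}\log^2n\cdot\ell n^{\alpha-1}\le Cn^{5\alpha-4-4\epsilon}\log^2n,
$$
so it is likely to be bounded by $n^{5\alpha/2-2}$. Altogether, with probability at least $1-n^{-2}$, for all $r\le d$ and all $t$ in the window,
$$
\Big|\sum_{k=n}^{\lfloor t\rfloor-1}\eta_{r,k}-\int_n^t\sqrt{v_r}\,dW_r\Big|\le C\delta_n. \tag{B.2}
$$

**Step 3. Construction of $\phi_r$.** The weights $\bar\pi_{r,k}/u_{i+1,k}$ in (B.1) are nonincreasing in $k$ and are at most $Cn^{\alpha-1}$. Also $dn^{\alpha-1}\le1$. Abel summation and (B.2) therefore give
$$
\sum_{k=n}^{\lfloor t\rfloor-1}\big(\mathbf 1_{\{L_{k+1}=r\}}-\bar\pi_{r,k}\big)=\int_n^t\sigma_r\,dW_r+U_r(t)+O(\delta_n),
$$
where
$$
U_r(t)=\int_n^t(\sqrt{v_r}-\sigma_r)\,dW_r-\sum_{i<r}\int_n^t\frac{\bar\pi_r\sqrt{v_i}}{u_{i+1}}\,dW_i.
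$$
By (3.8), $v_r/\sigma_r^2=1+O(n^{-\alpha/3}+z_rn^{\alpha-1})$. Moreover $\sum_{i\le r}z_i\le C(r+1)z_r$. Thus $d\langle U_r\rangle\le w_r\,dt$ with
$$
w_r=C\big(z_rn^{\alpha/3-1}+(r+1)z_r^3n^{3\alpha-3}\big).
$$

Apply Lemma B.1 to $U_r$ with $\delta=\delta_n$, and put $\phi_r=F_r'/\sigma_r$. This proves (3.9). It also gives
$$
\mathbb E\int_n^{n+\ell}\phi_r^2\,du\le\frac{C\ell w_r^2}{z_rn^{\alpha-1}\delta_n^2}\le\frac{C\ell}{\delta_n^2}\Big(n^{-1-\alpha/3}+(r+1)^{2-5\alpha}n^{5\alpha-5}\Big).
$$
We sum over $r\le d$. The first term in the bracket contributes $O(n^{-1-\epsilon})$. If $\alpha>3/5$, the second contributes $O(n^{5\alpha-5})$. If $\alpha\le3/5$, it contributes $O(n^{3\epsilon-2})$. This proves (3.10). ∎
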